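\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Sph}{\mathbf S}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Intersections of Shades and Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghomi's theorem that a closed oriented
hypersurface immersed in $\R^{n+1}$, $n\geq2$, is convex when its shades
are contractible, or are $k$-connected with $n\leq 2k+1$, or are
$k$-connected with $n=2k+2$ and the middle homology of the hypersurface
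is zero. The main step is that intersecting with one more shade costs at
most one degree of acyclicity. The tools are the Mayer--Vietoris
sequence, Poincar\'e duality, and Sard's theorem. The hypotheses are
needed only for homology with coefficients in a field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth immersion $f\colon M\to\R^{n+1}$ of a closed oriented
manifold of dimension $n\geq2$, and its Gauss map
$\nu\colon M\to\Sph^n$. Each nonzero vector $u\in\R^{n+1}$ determines an
open set
\[
S_u\coloneqq\{\sigma_u>0\}\subset M,
\qquad\text{where}\quad\sigma_u\coloneqq\ip{\nu}{u},
\]
which is called a \emph{shade}. We call $f$ a \emph{convex embedding} if
it embeds $M$ as the boundary of a convex body. Such embeddings have
connected shades, and the converse was posed as a question by Wente in
1978. For surfaces, Ghomi \cite{ghomi2002} proved that the converse fails
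in general, but holds when $M$ is a sphere or the shades are simply
connected. Recently he extended this to all dimensions
\cite[Thm.~1.1]{ghomi2026}. Below $k\geq0$, and \emph{$k$-connected}
means path connected with trivial $\pi_1,\dots,\pi_k$.

\begin{theorem}[Ghomi]\label{thm:main}
Contractibility of all shades is necessary and sufficient for $f$ to be a
convex embedding. It is also sufficient that all shades be $k$-connected,
where either $n\leq 2k+1$, or else $n=2k+2$ and $H_{k+1}(M;\Z)=0$.
\end{theorem}

The bound on $n$ cannot be improved \cite[Thm.~1.2]{ghomi2026}; see also
Note~\ref{note:sharp}. Here we give a shorter and more elementary proof
of Theorem~\ref{thm:main}, which needs only a homological hypothesis.
Fix a field $\F$. A space $X$ is \emph{$k$-acyclic} if
$\tilde H_i(X;\F)=0$ for all $i\leq k$, and is \emph{acyclic} if this
holds for all $i$. The empty set has $\tilde H_{-1}=\F$, so it is not
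$k$-acyclic for any $k\geq-1$.

\begin{theorem}\label{thm:homological}
Suppose that all shades are $k$-acyclic, where either $n\leq 2k+1$, or
else $n=2k+2$ and $H_{k+1}(M;\F)=0$. Then $f$ is a convex embedding.
\end{theorem}

The proof in \cite{ghomi2026} studies the two projections of
$\{(p,u):p\in S_u\}$ by means of theorems of Weiss \cite{weiss2005} and
Raptis \cite{raptis2017} on Serre microfibrations. It then applies
Alexander duality, the Hurewicz and Whitehead theorems, and the equality
case of the Chern--Lashof inequality \cite{chern-lashof1957}. We retain
two ideas from that proof: to detect convexity in the fibers of $\nu$,
and to reduce to acyclic shades by duality. The rest is replaced by one
observation, Lemma~\ref{lem:intersections}: if all shades are
$k$-acyclic, then any $m+1$ of them in independent directions have a
$(k-m)$-acyclic intersection. For acyclic shades this shows at once that
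the fibers of $\nu$ are connected. For $k$-acyclic shades it shows that
suitable unions of shades are $k$-acyclic, which is all that duality
requires.

The techniques are classical. Lemma~\ref{lem:intersections} subdivides an
interval as in the usual proof of the Jordan--Brouwer theorem
\cite[Prop.~2B.1]{hatcher2002}, and in degree $-1$ it is the
connectedness argument familiar from minimax theory \cite{joo1980}. The
passage to unions, Lemma~\ref{lem:unions}, is the standard induction
behind Helly's topological theorem
\cite{helly1930,debrunner1970,montejano2014}. An early result in the same
spirit is Aumann's characterization of convex sets by their acyclic
sections \cite{aumann1936}.

\section{Convexity Criteria}

Closed manifolds are understood to be connected, and coefficients are in
$\F$ unless indicated. Reduced homology is that of the augmented singular
complex. Thus $(-1)$-acyclic means nonempty, every space is $k$-acyclic
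for $k\leq-2$, and the reduced Mayer--Vietoris sequence is exact for any
two open sets, even empty or disjoint ones. We start with a criterion for
convexity, whose proof ends with a covering argument in the manner of
Hadamard \cite{hadamard1897}.

\begin{lemma}\label{lem:criterion}
If $\nu^{-1}(u)$ is connected for all $u\in\Sph^n$, then $f$ is a convex
embedding.
\end{lemma}

\begin{proof}
The critical set of the height function $h_u\coloneqq\ip{f}{u}$ is
$\nu^{-1}(u)\cup\nu^{-1}(-u)$. By Sard's theorem the critical values
contain no interval, so $h_u$ is constant on each of these two connected
sets. It is not constant on $M$, since a closed $n$-manifold does not
immerse in $\R^n$. Hence its maximum and minimum are its only critical
values. So every tangent hyperplane of $f$ supports the convex hull $C$
of $f(M)$, and $f(M)\subset\partial C$.

As $C$ lies in no hyperplane, it has an interior point, which we take as
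the origin. No tangent hyperplane contains this point. Therefore
$f/|f|\colon M\to\Sph^n$ is a local diffeomorphism, hence a covering, and
hence a diffeomorphism, since $n\geq2$. So $f$ is an embedding whose
image meets every ray from the origin. Each such ray meets $\partial C$
only once, and thus $f(M)=\partial C$.
\end{proof}

\subsection{Acyclic shades}
The next lemma is the main step. It depends on the linearity of
$\sigma_u$ in $u$.

\begin{lemma}\label{lem:intersections}
If all shades are $k$-acyclic, and $u_0,\dots,u_m$ are linearly
independent, then $S_{u_0}\cap\dots\cap S_{u_m}$ is $(k-m)$-acyclic.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being the hypothesis. Let
$m\geq1$. For $s\in[0,1]$ and closed intervals $I\subset[0,1]$ put
\[
U_s\coloneqq S_{(1-s)u_0+su_1}\cap\bigcap_{j=2}^m S_{u_j},
\qquad\quad
U_I\coloneqq\bigcap_{s\in I}U_s.
\]
Each $U_s$ is $(k-m+1)$-acyclic by induction. An affine function of $s$
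is positive on an interval exactly when it is positive at both ends. So
$U_{[a,b]}=U_a\cap U_b$ is open, and $U_{[0,1]}$ is the set we are
studying. Further, an affine function which is positive at $c\in[a,b]$
is positive at $a$ or at $b$. So for adjacent intervals $I=[a,c]$ and
$J=[c,b]$,
\[
U_I\cap U_J=U_{I\cup J},\qquad\quad U_I\cup U_J=U_c.
\]
For $i\leq k-m$ the Mayer--Vietoris sequence now reads
\begin{equation}\label{eq:mv}
0=\tilde H_{i+1}(U_c)\longrightarrow\tilde H_i(U_{I\cup J})
\longrightarrow\tilde H_i(U_I)\oplus\tilde H_i(U_J).
\end{equation}

Let $z$ be a reduced $i$-cycle in $U_{[0,1]}$. For each $s$, it bounds a
chain in $U_s$. This chain has compact support, and so lies in $U_r$ for
all $r$ near $s$. By compactness of $[0,1]$, we may therefore cut $[0,1]$
into finitely many intervals $I$ such that $z$ bounds in each $U_I$. By
\eqref{eq:mv}, if $z$ bounds in $U_I$ and in $U_J$ for adjacent $I$ and
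$J$, then it bounds in $U_{I\cup J}$. Merging the intervals one at a
time, we find that $z$ bounds in $U_{[0,1]}$.
\end{proof}

We apply this lemma to the vertices of a simplex about a given direction
$u\in\Sph^n$. Let $e_0,\dots,e_n$ be unit vectors which form a regular
simplex centered at the origin of $u^\perp$. They span $u^\perp$ and sum
to zero. Hence the function $\mu\coloneqq\max_i\ip{\nu}{-e_i}$ satisfies
$0\leq\mu\leq1$, and vanishes exactly where $\nu=\pm u$. For $t>0$ the
vectors $v_i\coloneqq u+te_i$ form a basis of $\R^{n+1}$, and
$\min_i\sigma_{v_i}=\sigma_u-t\mu$. So we may set
\begin{align*}
W_t&\coloneqq\{\sigma_u>t\mu\}=S_{v_0}\cap\dots\cap S_{v_n},\\
K_t&\coloneqq\{\sigma_u\geq t\mu\}
   =M\setminus(S_{-v_0}\cup\dots\cup S_{-v_n}).
\end{align*}
Both sets decrease as $t$ grows, and $K_t$ is compact.

\begin{proposition}\label{prop:acyclic}
If all shades are acyclic, then $f$ is a convex embedding.
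\end{proposition}

\begin{proof}
By Lemma~\ref{lem:intersections}, each $W_t$ is connected. We have
$\nu^{-1}(u)\subset\overline{W_t}\subset K_t$, and a point which lies in
every $K_t$ has $\mu=0$ and $\sigma_u\geq0$, that is, $\nu=u$. Thus
$\nu^{-1}(u)=\bigcap_t\overline{W_t}$ is a nested intersection of compact
connected sets, and so is connected. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{\texorpdfstring{$k$}{k}-acyclic shades}
It remains to pass from $k$-acyclic to acyclic shades. We use Poincar\'e
duality \cite[Thm.~3.35]{hatcher2002}: for any oriented $n$-manifold $S$
without boundary, and any integer $j$,
\begin{equation}\label{eq:duality}
H_{n-j}(S)\cong\varinjlim_K H^j(S,S\setminus K),
\end{equation}
where $K$ runs over the compact subsets of $S$. We also need the
following well-known fact, in which $k$ may be any integer.

\begin{lemma}\label{lem:unions}
Let $U_0,\dots,U_m\subset M$ be open. If, for $0\leq j\leq m$, any $j+1$
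of these sets have a $(k-j)$-acyclic intersection, then their union is
$k$-acyclic.
\end{lemma}

\begin{proof}
This is trivial for $m=0$. By induction on $m$,
$V\coloneqq U_1\cup\dots\cup U_m$ is $k$-acyclic, and
$U_0\cap V=\bigcup_{l\geq1}(U_0\cap U_l)$ is $(k-1)$-acyclic. So for
$i\leq k$ both ends of the exact sequence
\[
\tilde H_i(U_0)\oplus\tilde H_i(V)\longrightarrow\tilde H_i(U_0\cup V)
\longrightarrow\tilde H_{i-1}(U_0\cap V)
\]
are zero.
\end{proof}

\begin{proposition}\label{prop:k-acyclic}
Under the hypotheses of Theorem~\ref{thm:homological}, all shades are
acyclic.
\end{proposition}

\begin{proof}
We may assume that $k\leq n-1$, since $n\leq2(n-1)+1$. Fix $u\in\Sph^n$,
and let $v_i$, $K_t$ be as above. Since $\sigma_u$ and $\mu$ have no
common zero, $K_t\subset S_u$. Since $\mu\leq1$, each compact subset of
$S_u$ lies in $K_t$ for small $t$.

The $v_i$ form a basis with sum $(n+1)u$, so any $n+1$ of the vectors
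$u,-v_0,\dots,-v_n$ are independent. Hence any $j+1$ of their shades have
a $(k-j)$-acyclic intersection: for $j\leq n$ this is
Lemma~\ref{lem:intersections}, and for $j=n+1$ it is vacuous, as
$k-j\leq-2$. By Lemma~\ref{lem:unions}, both
\[
M\setminus K_t=S_{-v_0}\cup\dots\cup S_{-v_n}
\qquad\text{and}\qquad
M=S_u\cup S_{-v_0}\cup\dots\cup S_{-v_n}
\]
are $k$-acyclic.

Now let $j\leq n-k-1$. Then either $j\leq k$, or else $j=k+1$ and
$n=2k+2$. In either case both ends of the exact sequence
\[
\tilde H_j(M)\longrightarrow H_j(M,M\setminus K_t)
\longrightarrow\tilde H_{j-1}(M\setminus K_t)
\]
are zero. As $\F$ is a field, excision gives
$H^j(S_u,S_u\setminus K_t)\cong H^j(M,M\setminus K_t)=0$. The sets $K_t$
are cofinal among the compact subsets of $S_u$, so $H_{n-j}(S_u)=0$ by
\eqref{eq:duality}. Thus $S_u$ has no homology in degrees $\geq k+1$, and
it is $k$-acyclic by assumption.
\end{proof}

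\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:homological}}
Propositions~\ref{prop:k-acyclic} and~\ref{prop:acyclic} together prove
Theorem~\ref{thm:homological}.

For Theorem~\ref{thm:main}, recall from \cite{ghomi2026} that no shade is
empty. Indeed, for a unit vector $u$ we have $\sigma_u=\pm1$ where $h_u$
is maximal, while the flux $\int_M\sigma_u$ of the constant field $u$ is
zero by Stokes' theorem. So $k$-connected shades are $k$-acyclic over
$\Q$, by the Hurewicz theorem. Also
$H_{k+1}(M;\Q)=H_{k+1}(M;\Z)\otimes\Q$. Thus
Theorem~\ref{thm:homological}, with $\F=\Q$, gives the second statement
of Theorem~\ref{thm:main}. Taking $k$ large gives the sufficiency in the
first.

For the necessity, identify $M$ with the boundary of a convex body $C$.
Replacing $u$ by $-u$ if needed, we may assume that $\nu$ points outward.
A line in direction $u$ contains a point of $S_u$ exactly when it meets
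the interior of $C$, and that point, where the line leaves $C$, is
unique. So the orthogonal projection to $u^\perp$, which is a local
diffeomorphism on $S_u$, maps $S_u$ bijectively onto the projection of
the interior of $C$. This set is convex, and hence $S_u$ is
contractible.\qed

\begin{note}\label{note:sharp}
The examples in \cite{ghomi2026} which show sharpness can be replaced by
a quartic. For $p,q\geq1$, let $M\subset\R^{p+1}\oplus\R^{q+1}$ be given
by
\[
(1+|x|^2)(1+|y|^2)=10.
\]
The left side has positive radial derivative away from the origin, and
grows from $1$ to $\infty$ along each ray. So $M$ is a smoothly embedded
sphere of dimension $p+q+1$. For unit vectors $a\in\R^{p+1}$ and
$b\in\R^{q+1}$, it contains $(3a,0)$ and $(0,3b)$. At their midpoint the
left side is $169/16>10$, so $M$ is not convex. Any direction can be
written as $u=(\alpha a,\beta b)$ with $\alpha,\beta\geq0$, and then
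$S_u$ is the part of $M$ where
\[
\frac{\alpha\ip{x}{a}}{1+|x|^2}+\frac{\beta\ip{y}{b}}{1+|y|^2}>0.
\]
Now we argue as in \cite[Prop.~3.4]{ghomi2026}. If $j<\min\{p,q\}$, a map
$\Sph^j\to S_u$ can be perturbed off the sets $\{x=-|x|a\}$ and
$\{y=-|y|b\}$, which are finite unions of submanifolds of $M$ of
codimension at least $\min\{p,q\}$. Rotating $x$ to $|x|a$ and $y$ to
$|y|b$ along shortest arcs preserves $M$ and the inequality above. It
deforms the map into the arc $M\cap\{(sa,tb):s,t>0\}\subset S_u$, where
it contracts. With $p=k+1$ and $q=n-k-2$, we obtain a nonconvex
$n$-sphere with $k$-connected shades for each $n\geq2k+3$.
\end{note}

\end{document}
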